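\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib,booktabs,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{property}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}{\par\medskip}

\begin{document}

\title[Fair and consistent prize allocation: a short proof]{Fair and consistent prize allocation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Why do order preservation, endowment monotonicity, and consistency leave so little freedom in awarding prizes? Dietzenbacher and Kondratev showed that these three axioms characterize the interval rules. We give a short, self-contained proof of their theorem. Its key observation is that the smallest second prize that can accompany a given first prize is an amount that two competitors can both receive. The proof does not assume anonymity, needs only three potential competitors, and uses consistency only for pairs.
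\end{abstract}

\maketitle

\section{Introduction}

The organizer of a tournament has to turn a ranking and a sum of money into a list of prizes. Table~\ref{table:example} shows one way to do this. The money is shared equally until everyone holds one dollar. The competitors are then raised to three dollars one at a time, starting with the winner. After that, equal sharing resumes. An \emph{interval rule} treats every member of some family of disjoint open intervals as this example treats the interval $(1,3)$.

\begin{table}[ht!]
\caption{The rule with the single interval $(1,3)$ for three competitors}\label{table:example}
\centering\small
\begin{tabular}{lccccccc}
\toprule
Endowment & $3/2$ & 3 & 4 & 6 & 8 & 9 & 12\\
\midrule
First prize & $1/2$ & 1 & 2 & 3 & 3 & 3 & 4\\
Second prize & $1/2$ & 1 & 1 & 2 & 3 & 3 & 4\\
Third prize & $1/2$ & 1 & 1 & 1 & 2 & 3 & 4\\
\bottomrule
\end{tabular}
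\end{table}

Under such a rule, a better position never pays less (\emph{order preservation}) and extra money hurts nobody (\emph{endowment monotonicity}). Moreover, a group that pools its prizes and applies the rule again gets the same prizes back (\emph{consistency}). The main theorem of \citet{DK} says that no other rule has these three properties.

Where do the intervals come from? Fix a first prize $x$, and let $y$ be the smallest second prize ever paid with it. Add a third competitor in last place, with just enough money to keep the first two prizes at $x$ and $y$. The newcomer gets at most $y$, being ranked below the runner-up. The newcomer also gets at least $y$, being second to the prize $x$ once the runner-up has left. So two competitors both get $y$ (Lemma~\ref{lemma:lowest}). The intervals are the gaps in the set of amounts that two competitors can both get. The observation implies that no gap contains two prizes of one allocation, and this determines the rule (Theorem~\ref{theorem:main}).

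This reasoning ignores the names of the competitors. That is justified by a second observation: replacing either of two competitors by an outsider never raises the first prize. Since a replacement can be undone, it never lowers the first prize either (Lemma~\ref{lemma:names}).

\subsection{Literature overview}

The model and the theorem are due to \citet{DK}. Theirs is the only earlier proof that we know, and our comparisons refer to its arXiv version. It has four main parts. Anonymity is derived by an analysis of six cases (their Lemma~2). Next, whenever two competitors receive $(x,y)$, one of $(x,x)$ and $(y,y)$ is shown to be an allocation too (Step~1 of their Theorem~1). The two-competitor rule is then constructed around each unequal allocation, in two cases with a limit argument each (Step~2). Finally, a uniqueness result for consistent extensions covers larger competitions (their Lemma~3).

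Several of our ingredients come from that proof. Our Lemma~\ref{lemma:third} combines their continuity lemma with their device of inserting a third competitor. The two inequalities in our Lemma~\ref{lemma:names} correspond to their Cases~4 and~5; chaining replacements removes the other four cases. A smallest second prize also appears in their Step~2, where it is handled by means of Step~1. The main new point is that minimality alone gives the conclusion, for every first prize. Consequently, we need neither Step~1, nor the construction in Step~2, nor the extension lemma.

Determining a large allocation by comparing pairs is a classical technique, used by \citet{AM} for bankruptcy problems. \citet{HT} study which properties pass in this way from two claimants to many. \citet{AGIM} show that endowment monotonicity and consistency together amount to a solidarity axiom, and they apply interval rules to coalition formation. Facts (P1) and (P2) below express that solidarity for pairs. Our proof relies on none of these results.

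Section~\ref{sec:cons} sets out the model, three lemmas, and the theorem. Section~\ref{sec:conrem} comments on the assumptions, and the Appendix gives complete proofs.

\section{Consistent prize allocation rules}\label{sec:cons}

\subsection{Model}

Competitors are drawn from a finite or countably infinite set $U$ with $|U|\geq3$. A \emph{ranking} is a list $R=i_1\cdots i_n$ of $n\geq1$ distinct competitors, best first. A \emph{competition} $(R,E)$ consists of a ranking and an \emph{endowment} $E\in\mathbb{R}_+$. A \emph{rule} $\varphi$ selects for every competition an \emph{allocation}
\[
\varphi(R,E)=(x_1,\ldots,x_n)\in\mathbb{R}_+^n\quad\text{with}\quad x_1+\cdots+x_n=E.
\]
Here $x_r=\varphi_r(R,E)$ is the prize of $i_r$. The allocation may depend on the names in $R$, so anonymity is not assumed.

\begin{property}{Axiom: order preservation}
Every allocation satisfies $x_1\geq\cdots\geq x_n$.
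\end{property}

\begin{property}{Axiom: endowment monotonicity}
Every prize $\varphi_r(R,E)$ is non-decreasing in $E$.
\end{property}

\begin{property}{Axiom: consistency}
If $\varphi(i_1\cdots i_n,E)=(x_1,\ldots,x_n)$ and $1\leq r_1<\cdots<r_m\leq n$, then
\[
\varphi(i_{r_1}\cdots i_{r_m},\,x_{r_1}+\cdots+x_{r_m})=(x_{r_1},\ldots,x_{r_m}).
\]
\emph{Bilateral consistency} requires this only for $m=2$.
\end{property}

\begin{property}{Interval rules}
Take a countable, possibly empty, family of disjoint open intervals $(a,b)$ with $0\leq a<b\leq\infty$. Its interval rule allocates $E$ among $n$ competitors as follows.
\begin{itemize}
\item[(I1)] If $E/n$ lies in none of the intervals, then every prize equals $E/n$.
\item[(I2)] If $E/n$ lies in the interval $(a,b)$, then the prizes are non-increasing, all of them lie in $[a,b]$, and at most one lies in $(a,b)$.
\end{itemize}
\end{property}

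Exactly one allocation meets (I2). Indeed, (I2) says that the allocation is $(b,\ldots,b,t,a,\ldots,a)$, with some number $q<n$ of entries $b$ and with $a\leq t<b$. Its sum is $E$ exactly when $q$ and $t-a$ are the quotient and remainder of $E-na$ on division by $b-a$, where $q=0$ if $b=\infty$. Explicitly, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:formula}
x_r=\min\bigl\{b,\ \max\{a,\ E-(r-1)b-(n-r)a\}\bigr\},
\end{equation}
because the innermost expression equals $t+(q+1-r)(b-a)$. \citet{DK} define interval rules by writing out (I1) and \eqref{eq:formula} case by case, so the two definitions agree.

\subsection{Joint characterization}

In the three lemmas, $\varphi$ satisfies order preservation, endowment monotonicity, and bilateral consistency. The first lemma adds a third competitor without disturbing the other two.

\begin{lemma}\label{lemma:third}
Every prize is continuous in the endowment. If $\varphi(ij,E)=(x,y)$ and $k\in U\setminus\{i,j\}$, then at suitable endowments the ranking $ikj$ receives an allocation $(x,w,y)$ and the ranking $ijk$ receives an allocation $(x,y,z)$.
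\end{lemma}

Putting the newcomer in the middle shows that names do not matter for pairs.

\begin{lemma}\label{lemma:names}
The allocation $\varphi(ij,E)$ does not depend on $i$ and $j$.
\end{lemma}

All pairs of competitors therefore have the same \emph{path}
\[
P=\{\varphi(ij,E):E\in\mathbb{R}_+\}.
\]
Bilateral consistency and endowment monotonicity, respectively, give two facts about it.
\begin{itemize}
\item[(P1)] If $\varphi(R,E)=(x_1,\ldots,x_n)$ and $r<s$, then $(x_r,x_s)\in P$.
\item[(P2)] If $(x,y),(x',y')\in P$ and $x<x'$, then $y\leq y'$.
\end{itemize}

Putting the newcomer last gives the key observation.

\begin{lemma}\label{lemma:lowest}
For every $x\in\mathbb{R}_+$ there is $y\leq x$ such that $(x,y)\in P$ and $(y,y)\in P$.
\end{lemma}

The characterization now follows for all numbers of competitors at once. We include the bilateral version, which the original paper notes in a footnote.

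\begin{theorem}[Dietzenbacher and Kondratev]\label{theorem:main}
For a rule $\varphi$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ satisfies order preservation, endowment monotonicity, and consistency;
\item $\varphi$ satisfies order preservation, endowment monotonicity, and bilateral consistency;
\item $\varphi$ is an interval rule.
\end{enumerate}
\end{theorem}

\section{Concluding remarks}\label{sec:conrem}

Interval rules ignore names. Anonymity for any number of competitors is thus a consequence of the theorem and need not be established beforehand.

The proof never enlarges a competition beyond three competitors, so it applies whenever $|U|\geq3$. This bound is needed. If $|U|=2$, consistency is vacuous and the rule $(2E/3,E/3)$ satisfies all three axioms. It is not an interval rule: it never splits a positive endowment equally, so its only interval would be $(0,\infty)$, which gives the winner everything.

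\citet{DK} also characterize rules under local consistency and top consistency. Those results have separate, short proofs, and we have not revisited them.

\section*{Appendix}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:third}}]
When the endowment grows by $\delta$, the prizes change by non-negative amounts with sum $\delta$. Each changes by at most $\delta$, which gives continuity.

In either of the rankings $ikj$ and $ijk$, consider the total prize of $i$ and $j$ as a function of the endowment. It is continuous and vanishes at zero. It is at least a third of the endowment, because $i$ is ranked first. So it takes the value $E$, and there bilateral consistency gives $x$ to $i$ and $y$ to $j$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:names}}]
Let $\varphi(ij,E)=(x,y)$ and $k\notin\{i,j\}$. Take the allocation $(x,w,y)$ for $ikj$ from Lemma~\ref{lemma:third}. By bilateral consistency and order preservation,
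\[
\varphi(ik,x+w)=(x,w),\qquad \varphi(kj,w+y)=(w,y),\qquad w+y\leq E\leq x+w.
\]
Endowment monotonicity then yields
\[
\varphi_1(ik,E)\leq x\qquad\text{and}\qquad\varphi_1(kj,E)=E-\varphi_2(kj,E)\leq E-y=x.
\]
So replacing either member of any pair by an outsider never raises the first prize at $E$. The reverse of a replacement is again a replacement. Hence the first prize, and with it the allocation, stays the same.

Replacements lead from $ij$ to any other pair $i'j'$. If $i'\neq j$, use $ij\to i'j\to i'j'$, skipping any step that changes nothing. If $i'=j$, first replace $j$ by a third competitor.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:lowest}}]
The prize $\varphi_1(ij,E)$ is continuous, vanishes at zero, and is at least $E/2$. So there is a least endowment at which it equals $x$. In other words, there is a least $y$ with $(x,y)\in P$. By Lemma~\ref{lemma:third}, some competition has an allocation $(x,y,z)$. By (P1), both $(x,z)$ and $(y,z)$ lie in $P$. Minimality gives $z\geq y$, and order preservation gives $z\leq y\leq x$. Hence $z=y$ and $(y,y)\in P$.
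\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theorem:main}}]
The implication (i)$\Rightarrow$(ii) is immediate.

\medskip\noindent(ii)$\Rightarrow$(iii). The set
\[
D=\{t\in\mathbb{R}_+:(t,t)\in P\}=\{t\in\mathbb{R}_+:\varphi_1(ij,2t)=t\}
\]
contains $0$ and is closed by continuity. So $\mathbb{R}_+\setminus D$ is a countable union of disjoint open intervals whose finite endpoints lie in $D$. We check (I1) and (I2) for these intervals. Let $\varphi(R,E)=(x_1,\ldots,x_n)$, which is non-increasing by order preservation.

Suppose that $t=E/n\in D$. If the prizes are not all equal, then $x_1>t>x_n$, and the points $(t,t)$ and $(x_1,x_n)$ of $P$ violate (P2). This proves (I1).

Suppose that $E/n$ lies in one of the intervals, $(a,b)$. By (I1), everyone receives $a$ at the endowment $na$ and, if $b$ is finite, $b$ at the endowment $nb$. By endowment monotonicity, all prizes at $E$ lie in $[a,b]$. Assume that $x_r$ and $x_s$ both lie in $(a,b)$, where $r<s$. Choose $x$ with $x_r<x<b$, and take $y\in D$ from Lemma~\ref{lemma:lowest}. Applying (P2) to $(x_r,x_s)$ and $(x,y)$ gives
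\[
a<x_s\leq y\leq x<b.
\]
This is impossible, since $(a,b)$ contains no point of $D$. This proves (I2).

\medskip\noindent(iii)$\Rightarrow$(i). Now let $D$ be the set of non-negative numbers that lie in none of the given intervals. It contains their finite endpoints, because the intervals are open and disjoint. Order preservation holds by definition.

For endowment monotonicity, let $E<E'$. If some $c\in D$ satisfies $E/n\leq c\leq E'/n$, then all prizes at $E$ are at most $c$ and all prizes at $E'$ are at least $c$. Otherwise $E/n$ and $E'/n$ lie in the same interval, where \eqref{eq:formula} is non-decreasing in the endowment.

For consistency, delete some but not all entries of an allocation. We must show that the rule selects the remaining list for its own sum. If the allocation falls under (I1), so does that list. If it falls under (I2), the list is still non-increasing, lies in $[a,b]$, and has at most one entry in $(a,b)$. When its average is in $(a,b)$, it is therefore the allocation selected by (I2). When its average is $a$ or $b$, it is constant, and it is the allocation selected by (I1).
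\end{proof}

\end{document}
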